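\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{restated}{Theorem~\ref{thm:tech}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\renewcommand{\AA}{\mathcal{A}}

\title{The Directed Disjoint Paths Problem\\ with One Extra Unit of Congestion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bentert et al.\ [SODA~'26] showed that for every $c\ge1$ it is NP-complete to decide whether a fixed number of terminal pairs in a digraph can be routed with congestion $c$. We show that only the last unit of congestion is hard. For every fixed number of pairs, a polynomial-time algorithm either finds a routing with congestion $c+1$ or determines that there is no routing with congestion $c$. The algorithm works on all digraphs and for arbitrary vertex or edge capacities. Thus the minimum congestion can be approximated up to an additive error of one, which is best possible unless $\mathrm P=\mathrm{NP}$. The case $c=1$ is a theorem of Giannopoulou et al.\ [SODA~'22], which for larger $c$ yields congestion $2c$.
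\end{abstract}

\section{Introduction}

An instance of the \textsc{Directed Disjoint Paths} problem is a digraph $G$ together with $k$ terminal pairs $(s_1,t_1),\dots,(s_k,t_k)$. We look for directed paths $P_1,\dots,P_k$, where $P_i$ leads from $s_i$ to $t_i$. The paths have \emph{congestion $c$} if no vertex lies on more than $c$ of them. Paths of congestion two are also called \emph{half-integral}.

In undirected graphs, disjoint paths can be found in polynomial time for every fixed $k$ \cite{RS95}. In digraphs, Fortune, Hopcroft, and Wyllie \cite{FHW80} proved NP-completeness for two pairs. Much of the later work asks whether congestion restores tractability for fixed $k$.

One line of research restricts the digraph. The problem is tractable, with or without congestion, on acyclic digraphs \cite{FHW80,AKMR19} and on digraphs of bounded directed tree-width \cite{JRST01}. With congestion two it is also tractable on highly connected digraphs \cite{EMW17,CCLS25,CLNS26}.

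A second line keeps all digraphs and relaxes the answer. Kawarabayashi, Kobayashi, and Kreutzer \cite{KKK14} gave a polynomial-time algorithm that finds paths of congestion four whenever disjoint paths exist. The directed grid theorem \cite{KK15} lowered this to three. Giannopoulou, Kawarabayashi, Kreutzer, and Kwon \cite{GKKK22} reached two, using their tree-decomposition of directed tangles. They conjectured that the existence of half-integral paths can itself be decided in polynomial time.

Bentert, Cavallaro, Heindl, Kawarabayashi, Kreutzer, and Schr\"oder \cite{BCH26} disproved the conjecture. They showed that deciding whether congestion $c$ is achievable is NP-complete for all $c\ge1$ and $k\ge 3c-1$, and they gave a polynomial-time algorithm for $c=2$ and $k=3$.

So the minimum congestion cannot be computed exactly, and the question becomes how close one can get. If every vertex is replaced by $c$ copies, the algorithm of \cite{GKKK22} finds congestion $2c$ whenever congestion $c$ is possible. To our knowledge, no better ratio was known for fixed $k$. Our main result answers the question.

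\begin{theorem}\label{thm:main}
For every fixed $k$ there is a polynomial-time algorithm which, given a digraph $G$, terminal pairs $(s_1,t_1),\dots,(s_k,t_k)$, and an integer capacity $c(v)\ge1$ for every vertex $v$, either
\begin{enumerate}
\item finds paths linking the pairs such that every vertex $v$ lies on at most $c(v)+1$ of them, or
\item correctly reports that there are no paths linking the pairs such that every vertex $v$ lies on at most $c(v)$ of them.
\end{enumerate}
The same holds for capacities on edges.
\end{theorem}

For example, if half-integral paths exist, then we can find paths of congestion three. Combining Theorem~\ref{thm:main} with the hardness result of \cite{BCH26} gives the following classification.

\begin{corollary}\label{cor:class}
For every fixed $k$, paths whose congestion exceeds the minimum by at most one can be computed in polynomial time. Moreover, let $d\ge c\ge1$ and assume $\mathrm P\neq\mathrm{NP}$. The task of finding paths of congestion $d$ or reporting that congestion $c$ is impossible is solvable in polynomial time for every fixed $k$ if, and only if, $d>c$.
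\end{corollary}

Some bound on $k$ is needed. When $k$ is part of the input, the minimum congestion is hard to approximate within any constant factor \cite{CGKT07}. For $c\equiv1$, our proof is a new proof of the algorithmic theorem of \cite{GKKK22} which does not use a tree-decomposition of tangles.

\paragraph{Proof overview.}
As in \cite{KKK14,GKKK22,BCH26}, we use dynamic programming along small separators until we meet a highly connected part of the digraph. Such a part contains a large cylindrical wall, which can serve as a crossbar.

For $c=1$ there is a useful alternative at this point. Either the wall is linked to the terminals, or a cut of size less than $k$ separates it from them. In the second case fewer than $k$ paths run behind the cut, and one can use induction on $k$. For $c\ge2$ this fails, as a solution may cross a cut of size $k-1$ up to $c(k-1)$ times. We replace the alternative by three arguments about an unknown solution.

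First, suppose that all $k$ paths enter the highly connected part deeply. We cut each path there into a head and a tail. Let $x(v)$ and $y(v)$ be the numbers of heads and tails through $v$, and raise every zero to one. If $c(v)$ was respected, then now $x(v)+y(v)\le c(v)+1$. Since $x$ and $y$ are positive everywhere, only cuts of size less than $k$ can obstruct a flow from the sources to the wall under $x$, or from the wall to the sinks under $y$. We deduce that a solution with one extra unit exists in a subgraph of bounded directed tree-width which we can compute (Section~\ref{sec:wall}).

Second, suppose that some path misses the highly connected part. The other paths may visit it many times. We keep track of how these visits are joined outside, and represent each connecting piece by a single \emph{rigid} vertex, which may be used only once. This gives an instance with fewer than $k$ pairs and boundedly many rigid vertices, which we solve recursively.

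These two arguments do not fit together on their own. A recursive call overloads some vertices, and it may join the outside pieces in a new order. Afterwards all $k$ paths may enter another highly connected part, and the first argument would need a second extra unit. The errors would add up.

The third argument removes this difficulty. When we reroute inside a part, we avoid overloading the vertices that lie in small minimal cuts between its entry and exit points. There may be many such vertices, but a bounded set cuts them off from any large wall (Section~\ref{sec:cuts}), so the dynamic program can treat them exactly. All remaining overloads can be bypassed whenever a small cut is deleted. As the first argument only looks at small cuts, it does not notice them (Lemma~\ref{lem:absent}).

\paragraph{Open problems.}
Our algorithm does not decide exact feasibility. In particular, we do not settle the case of four half-integral paths, which was left open in \cite{BCH26}. The degree of our polynomial grows very quickly with $k$, and it would be interesting to achieve the running time $n^{\mathrm{poly}(k)}$. Already for $c=1$, it was asked in \cite{GKKK22} whether fixed-parameter tractability can be ruled out.

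\section{Preliminaries}\label{sec:prelim}

\paragraph{Graph Theory.}
Digraphs are finite and have no loops. Paths, walks, and cycles are directed. We identify a strong component with its vertex set. For a vertex set $Q$, let $N^+(Q)$ be the set of vertices outside $Q$ with an in-neighbour in $Q$. For a function $x$ on the vertices we write $x(A):=\sum_{v\in A}x(v)$. If $x\ge0$, then $Q\mapsto x(N^+(Q))$ is submodular.

An \emph{$(a,b)$-cut} is a set of vertices that meets every path from $a$ to $b$. It may contain $a$ or $b$. In particular, $\{a\}$ is an $(a,a)$-cut. Minimality always refers to inclusion.

We need the bound on the number of important separators, introduced by Marx \cite{Marx06}, in the following form.

\begin{theorem}[Chitnis, Hajiaghayi, and Marx \cite{CHM13}]\label{thm:important}
Let $a,t$ be distinct vertices of a digraph $D$, and consider the $(a,t)$-cuts of size at most $p$ that contain neither $a$ nor $t$. There is a family $\AA$ of at most $4^p$ such cuts with the following property. For every such cut $A$ there is $A^*\in\AA$ such that every vertex reachable from $a$ in $D-A$ is reachable from $a$ in $D-A^*$.
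\end{theorem}

\paragraph{Instances and Routings.}
For the induction we work with a more general problem.

\begin{definition}
An \emph{instance} consists of a digraph $G$, a set $R\subseteq V(G)$ of \emph{rigid} vertices, distinct terminals $s_1,\dots,s_k,t_1,\dots,t_k\in R$, and integer capacities $c(v)\ge1$ with $c(v)=1$ on $R$. For an instance we always write $D:=G-R$.

A \emph{routing} is a tuple $\PP=(P_1,\dots,P_k)$, where $P_i$ is a walk from $s_i$ to $t_i$. The \emph{load} of a vertex is the total number of its occurrences in these walks. A routing is \emph{exact on} a set $U$ if every $v\in U$ has load at most $c(v)$, and \emph{exact} if it is exact on $V(G)$. It is \emph{relaxed} if it is exact on $R$ and every $v\in V(D)$ has load at most $c(v)+1$.
\end{definition}

Shortening the walks to paths does not increase any load. We may therefore replace $c(v)$ by $\min\{c(v),k\}$, and we assume throughout that $c(v)\le k$.

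\begin{theorem}\label{thm:tech}
For all fixed $k$ and $m$ there is a polynomial-time algorithm which, given an instance with $k$ pairs and at most $m$ rigid vertices, either returns a relaxed routing or correctly reports that there is no exact routing.
\end{theorem}

This implies Theorem~\ref{thm:main}. Attach a new rigid source to each $s_i$ and a new rigid sink to each $t_i$, and take $m=2k$. For edge capacities, first subdivide every edge by a vertex with the capacity of that edge, and give the original vertices capacity $k$. To obtain the first statement of Corollary~\ref{cor:class}, try $c=1,\dots,k$ in turn.

\paragraph{Linked Sets and Walls.}
A set $X$ of vertices of a digraph $D$ is \emph{$\ell$-linked} if, for every set $Y$ of at most $\ell$ vertices, some strong component of $D-Y$ contains more than half of $X$. We denote this component by $K_X(Y)$, ignoring any elements of $Y$ outside $V(D)$. Note that $K_X(Y')\subseteq K_X(Y)$ if $Y\subseteq Y'$.

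A set $U$ is \emph{well-linked} if for all $U_1,U_2\subseteq U$ of equal size there are $|U_1|$ disjoint paths from $U_1$ to $U_2$.

A \emph{cylindrical wall} of order $r$ consists of disjoint cycles $W_1,\dots,W_r$ and disjoint paths $H_1,\dots,H_{2r}$, the \emph{rows}. Each $W_i\cap H_j$ is a path with at least one edge, and its ends are called \emph{nails}. Every cycle meets the rows in the order $H_1,\dots,H_{2r}$. The odd rows meet the cycles in the order $W_1,\dots,W_r$, and the even rows meet them in the reverse order.

We use the following version of the directed grid theorem. It is Theorem~7.1 in the full version of \cite{KK15}, and is quoted in this form in \cite{KKKX23}. We only need the existence of the wall and never compute it.

\begin{theorem}[Kawarabayashi and Kreutzer]\label{thm:grid}
There is a function $f\colon\mathbb N\to\mathbb N$ with the following property. If $U$ is a well-linked set of size $f(r)$ in a digraph $D$, then $D$ contains a cylindrical wall of order $r$ such that, for every set of $r$ nails, there are $r$ disjoint paths from these nails to $U$ and $r$ disjoint paths from $U$ to these nails.
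\end{theorem}

The next lemma follows by a standard argument on brambles; compare \cite{Reed99,KKKX23,GKKW24}. Let $\ell_0(r):=\max\{r,f(3r)\}$.

\begin{lemma}\label{lem:wall}
Let $X$ be $\ell_0(r)$-linked in $D$. Then $D$ contains a cylindrical wall of order $3r$ such that, for every set $Y$ of at most $r$ vertices, each cycle $W_i$ that avoids $Y$ is contained in $K_X(Y)$.
\end{lemma}

\begin{proof}
Put $\ell:=\ell_0(r)$. Let $U$ be a smallest set that meets $K_X(Y)$ for all $Y$ with $|Y|\le\ell$. Then $|U|>\ell$, since otherwise $U$ would miss $K_X(U)$. Any two of the sets $K_X(Y)$ intersect, so each of them either meets $Y$ or is contained in $K_X(Y)$. Hence $Y\cup(U\cap K_X(Y))$ also meets all of them. By the minimality of $U$,
\begin{equation}\label{eq:cover}
|U\setminus K_X(Y)|\le|Y|\qquad\text{whenever }|Y|\le\ell.
\end{equation}

Let $U'\subseteq U$ have size $f(3r)$. Suppose that $U'$ is not well-linked. By Menger's theorem there are $U_1,U_2\subseteq U'$ and a set $Y$ with $|Y|<|U_1|=|U_2|$ that meets all paths from $U_1$ to $U_2$. Then $K_X(Y)$ misses $U_1$ or $U_2$, contrary to~\eqref{eq:cover}. So Theorem~\ref{thm:grid} applies to $U'$ and gives a wall of order $3r$.

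Let $|Y|\le r$, let $W_i$ avoid $Y$, and choose $3r$ nails on $W_i$. Among $3r$ disjoint paths from these nails to $U'$, at most $r$ meet $Y$. By~\eqref{eq:cover}, at most $r$ end outside $K_X(Y)$. Thus $D-Y$ has a path from $W_i$ to $K_X(Y)$. By symmetry it also has a path back.
\end{proof}

\section{Small Cuts and Reductions}\label{sec:cuts}

In this section we study the vertices that lie in small cuts between a few given vertices.

\begin{definition}
For a digraph $D$, a set $S\subseteq V(D)$, and $p\ge1$, let $Z_D(S,p)$ be the union of all minimal $(a,b)$-cuts of size at most $p$, over all $a,b\in S$.
\end{definition}

This set contains $S$ and can be computed in polynomial time for fixed $p$. All other vertices can be bypassed, in the following sense.

\begin{observation}\label{obs:detour}
Let $Q$ be a walk in $D$ from $a\in S$ to $b\in S$. Let $A$ be a set of at most $p$ vertices which meets $Q$ only outside $Z_D(S,p)$. Then $D-A$ contains a path from $a$ to $b$.
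\end{observation}

Indeed, otherwise $A$ would contain a minimal $(a,b)$-cut. This cut lies in $Z_D(S,p)$ and meets $Q$.

The next lemma is a directed counterpart of the tree-width reduction of Marx, O'Sullivan, and Razgon \cite{MOR13}. Important separators were already combined with walls in \cite{KKK14}.

\begin{lemma}\label{lem:absorb}
For all $q,p\ge1$ there is $\lambda=\lambda(q,p)$ with the following property. If $|S|\le q$ and $X$ is $\lambda$-linked in $D$, then there is a set $Y$ of at most $\lambda$ vertices such that $K_X(Y)\cap Z_D(S,p)=\emptyset$.
\end{lemma}

\begin{proof}
Let $r:=q(1+4p\cdot4^{2p})$ and $\lambda:=\ell_0(r)$. Take the wall from Lemma~\ref{lem:wall}, and let $U$ consist of one vertex from each of its $3r$ cycles. Obtain $D^+$ from $D$ by adding a vertex $t$ and, for each $u\in U$, a vertex $u'$ with edges $(u,u')$ and $(u',t)$.

For $a\in S$, let $\AA_a$ be the family given by Theorem~\ref{thm:important} for $(a,t)$-cuts of size at most $2p$ in $D^+$. Define $\AA'_a$ in the same way from the reverse of $D$. Let $Y$ consist of $S$ and all vertices of $D$ that occur in a member of some $\AA_a$ or $\AA'_a$. Then $|Y|\le r$, and so $K_X(Y)$ contains at least $2r>2p$ vertices of $U$.

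Suppose that some $v\in K_X(Y)$ lies in a minimal $(a,b)$-cut $A$ with $a,b\in S$ and $|A|\le p$. As $v\notin S$, minimality gives $a,b\notin A$. In $D-A$, either $a$ cannot reach $K_X(A)$ or $K_X(A)$ cannot reach $b$. By symmetry we assume the former.

Let $Q$ be the set of vertices reachable from $a$ in $D-A$. Then $v\in N^+(Q)$ by the minimality of $A$. The set $Q$ misses every cycle of the wall that avoids $A$, so $|Q\cap U|\le p$. Thus $A\cup\{u':u\in Q\cap U\}$ is an $(a,t)$-cut of size at most $2p$ in $D^+$, and $a$ still reaches all of $Q$ after its deletion.

Hence there is $A^*\in\AA_a$ such that the set $Q^*$ of vertices of $D$ reachable from $a$ in $D^+-A^*$ contains $Q$. In $D$ we have $N^+(Q^*)\subseteq Y$. Since $v\in N^+(Q)\setminus Y$, it follows that $v\in Q^*$, and therefore $K_X(Y)\subseteq Q^*$. But $u'\in A^*$ for every $u\in Q^*\cap U$, so $|Q^*\cap U|\le2p$. This is a contradiction.
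\end{proof}

As a first application, we can remove all highly linked sets while preserving the small cuts between the vertices of $S$.

\begin{lemma}\label{lem:sparsify}
Fix $q,p\ge1$. Given a digraph $G$ and a set $S$ of at most $q$ vertices, one can compute in polynomial time an induced subgraph $G'$ containing $S$ such that
\begin{enumerate}
\item $G'$ has no $\lambda(q,p+1)$-linked set, and
\item for all $a,b\in S$ and every set $A$ of at most $p$ vertices, $a$ reaches $b$ in $G'-A$ if, and only if, $a$ reaches $b$ in $G-A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $G':=G$. As long as $G'$ has a vertex $v\notin Z_{G'}(S,p+1)$, delete $v$. Observation~\ref{obs:detour}, applied to $A\cup\{v\}$ and a path avoiding $A$, shows that each deletion preserves the second property. At the end $Z_{G'}(S,p+1)=V(G')$. As $K_X(Y)$ is never empty, the first property follows from Lemma~\ref{lem:absorb}.
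\end{proof}

\section{Directed Tree-Width and Tables}\label{sec:tables}

In this section we set up the dynamic program. It follows the decomposition procedure and the linkage algorithm of Johnson et al.\ \cite{JRST01}. As in \cite{BCH26}, some parts of the digraph come with precomputed tables. Our decomposition will depend on the unknown solution, so the algorithm tries all of its possible pieces.

\paragraph{Regions.}
A \emph{$w$-region} of a digraph $D$ is a strong component of $D-X$ for some set $X$ of at most $w$ vertices. We call $X$ a \emph{guard} of the region. There are at most $(|V(D)|+1)^{w+1}$ such regions.

\begin{lemma}\label{lem:split}
Let $C$ be a region of $D$ with a guard $X$ of size at most $2\ell+2$, and let $Z\subseteq V(D)$. Suppose that $X$ is not $\ell$-linked, or that $K_X(Y_0)\cap Z=\emptyset$ for some $Y_0$ with $|Y_0|\le\ell$. Then there is a non-empty set $Y\subseteq C$ of size at most $\ell+1$ such that every strong component of $D[C]-Y$ is
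\begin{enumerate}
\item a $(2\ell+2)$-region, or
\item a $(3\ell+3)$-region that is disjoint from $Z$.
\end{enumerate}
If $X$ is not $\ell$-linked, then all components are of the first kind.
\end{lemma}

\begin{proof}
If $X$ is not $\ell$-linked, choose $Y_0$ of size at most $\ell$ such that no strong component of $D-Y_0$ contains more than half of $X$. In both cases pick $v\in C$ and put $Y:=(Y_0\cap C)\cup\{v\}$.

A strong component $C'$ of $D[C]-Y$ is a strong component of $D-(X\cup Y_0\cup\{v\})$. It lies in a strong component $K$ of $D-Y_0$. Hence $(X\cap K)\cup Y_0\cup\{v\}$ is a guard of $C'$. If $K$ contains at most half of $X$, this guard has size at most $2\ell+2$. Otherwise it has size at most $3\ell+3$, and $K=K_X(Y_0)$ is disjoint from $Z$.
\end{proof}

\paragraph{Patterns and Tables.}
Fix an instance with $k$ pairs and at most $m$ rigid vertices. Regions now refer to $D=G-R$. Fix $w$ and put
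\[
M:=k+m+2w(k+1).
\]

A \emph{pass} of a routing $\PP$ through a set $U\subseteq V(G)$ is a maximal subwalk of one of its walks with all vertices in $U$. The \emph{pattern} of $\PP$ in $U$ is the multiset of the pairs $(a,b)$, one for each pass, where $a$ and $b$ are the first and the last vertex of the pass.

A \emph{table} for $U$ is a set of patterns with at most $M$ pairs each. With every pattern it stores one family of walks in $G[U]$ that has these ends and obeys the load bounds of a relaxed routing. Tables contain the empty pattern and are closed under taking sub-multisets: whenever we insert a pattern, we also insert its sub-multisets.

Tables for disjoint sets $U$ and $U'$ are \emph{merged} into a table for $U\cup U'$ as follows. For every choice of one pattern from each table, we try all ways of chaining the stored walks, along edges of $G$, into at most $M$ walks. We insert each pattern obtained in this way. For fixed $M$ this takes polynomial time.

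Passes through $U\cup U'$ are concatenations of passes through $U$ and through $U'$. So if the patterns of $\PP$ in $U$ and $U'$ are in the two tables, and $\PP$ has at most $M$ passes through $U\cup U'$, then its pattern in $U\cup U'$ is in the merged table.

\paragraph{The Table Algorithm.}
The algorithm may be given some initial table entries for the $w$-regions, which we call \emph{seeds}. It computes tables $T(\cdot)$ as follows.
\begin{enumerate}
\item For every vertex $v$, insert into $T(\{v\})$ the patterns that consist of at most $c(v)$ copies of $(v,v)$.
\item Process the $w$-regions $C$ in order of increasing size. Insert the seeds of $C$ into $T(C)$. Then consider every non-empty set $Y\subseteq C$ of size at most $w$ for which all strong components of $D[C]-Y$ are $w$-regions. The \emph{parts} of $(C,Y)$ are these components in a topological order, followed by the single vertices of $Y$. Merge the tables of the parts in this order and add the result to $T(C)$.
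\item Merge the tables of the strong components of $D$, in a topological order, and then those of the single vertices of $R$. If the resulting table for $V(G)$ contains $\{(s_1,t_1),\dots,(s_k,t_k)\}$, return the stored walks.
\end{enumerate}
For fixed $k,m,w$ the algorithm runs in polynomial time. Any routing it returns is relaxed, and it is exact if there are no seeds.

\begin{lemma}\label{lem:merge}
Let $\PP$ be a relaxed routing.
\begin{enumerate}
\item $\PP$ has at most $k+m+(k+1)|X|$ passes through a region with guard $X$.
\item Let $(C,Y)$ be considered by the table algorithm. If the pattern of $\PP$ in every part is in the table of that part, then the pattern of $\PP$ in $C$ is in $T(C)$.
\item If the pattern of $\PP$ in every strong component $C$ of $D$ is in $T(C)$, then the algorithm returns a routing.
\end{enumerate}
\end{lemma}

\begin{proof}
A walk in $D-X$ with both ends in a strong component $C$ of $D-X$ stays in $C$. So between two consecutive passes through $C$, a walk of $\PP$ visits $R\cup X$. Loads are at most one on $R$ and at most $k+1$ elsewhere. This proves the first statement.

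For the second, let $X$ be a guard of $C$ of size at most $w$, and let $U$ be the union of an initial segment of the parts. Suppose that a walk leaves $U$ and returns to it without visiting $R\cup X\cup Y$ in between. Then it stays in $C$, so in between it runs through components that are listed after $U$. In particular $U$ contains no vertex of $Y$, and the return contradicts the topological order. Hence $\PP$ has at most $M$ passes through $U$, and the statement follows by induction along the parts.

The third statement is proved in the same way, with $V(G)$, $\emptyset$, and $R$ in place of $C$, $X$, and $Y$.
\end{proof}

We recover the algorithm of \cite{JRST01} for bounded directed tree-width, in the form in which we need it.

\begin{corollary}\label{cor:exact}
Fix $k,m,\ell$. If $D$ has no $\ell$-linked set, then an exact routing can be found in polynomial time whenever one exists.
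\end{corollary}

\begin{proof}
Run the table algorithm with $w=2\ell+2$ and without seeds. Let $\PP$ be an exact routing. By Lemmas~\ref{lem:split} and~\ref{lem:merge} and induction on $|C|$, the pattern of $\PP$ in every $w$-region $C$ is in $T(C)$. So the algorithm returns a routing, and it is exact.
\end{proof}

\section{Routing Through a Wall}\label{sec:wall}

Walls have been used as crossbars for half-integral routings in \cite{Kle98,KKK14,GKKK22}. We need a version in which the paths into the wall and the paths out of it respect two separate capacity functions. Fix an instance with $k\ge1$ pairs and at most $m$ rigid vertices, and put
\[
N:=4k^3\qquad\text{and}\qquad\ell:=\ell_0(N).
\]
Note that $\ell\ge4k$. For a function $x$ from $V(G)$ to the non-negative integers, let $G_x$ be the subgraph induced by the vertices $v$ with $x(v)\ge1$.

\begin{definition}
Let $X$ be $\ell$-linked in $D$. An \emph{inward allocation} for $X$ is a function $x$ as above such that
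\begin{enumerate}
\item $x(v)\ge1$ for all $v\in V(D)$, and $x(s_i)=1$ for all $i$, and
\item for every $A\subseteq V(G_x)$ with $x(A)<k$, there is a path in $G_x-A$ from some $s_i$ to $K_X(A)$.
\end{enumerate}
An \emph{outward allocation} is defined in the same way, with the sinks $t_i$ in place of the sources and with paths from $K_X(A)$ to some $t_i$.
\end{definition}

\begin{lemma}\label{lem:crossbar}
Let $X$ be $\ell$-linked in $D$, and let $x$ and $y$ be an inward and an outward allocation for $X$. Then there is a routing in which every vertex $v$ has load at most $x(v)+y(v)$.
\end{lemma}

\begin{proof}
Take the wall of order $3N$ from Lemma~\ref{lem:wall}. We first find two crossing families of cycles in it. For $1\le a\le N$ let $E_a:=W_{N+a}$. For $1\le b\le N$ let $F_b$ be the cycle that follows $W_b$ to the row $H_{2(N-b)+1}$, this row to $W_{2N+b}$, this cycle to the row $H_{2N+2b}$, and this row back to $W_b$.

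The cycles $F_b$ are pairwise disjoint. To see this, let $b<b'$. The two rows of $F_b$ lie strictly between those of $F_{b'}$. In this range $F_{b'}$ runs on $W_{2N+b'}$, which $F_b$ does not reach. Everywhere else $F_b$ runs on $W_b$, which $F_{b'}$ does not reach.

Every $E_a$ meets every $F_b$. Hence, for $|A|<k$, all cycles $E_a$ and $F_b$ that avoid $A$ lie in $K_X(A)$.

Divide $\{1,\dots,N\}$ into $4k^2$ \emph{blocks} of $k$ consecutive indices. Let $J$ be a block. The rows $H_{2(N-b)+1}$ with $b\in J$ are consecutive among the odd rows. For $a\in J$, let $\alpha_a$ be the subpath of $E_a$ that runs across these $k$ rows. For $b\in J$, let $\beta_b$ be the subpath of $H_{2(N-b)+1}$ that runs across the $k$ cycles $E_a$ with $a\in J$. Then $\beta_b\subseteq F_b$, and:
\begin{itemize}
\item if $a$ and $b$ are in the same block, then $\alpha_a$ meets $\beta_b$;
\item otherwise $\alpha_a$ avoids $F_b$, and $\beta_b$ avoids $E_a$.
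\end{itemize}
From now on we use only these properties of the two families. They are preserved if we reverse all edges and exchange the families.

Call a block $J$ \emph{good for $x$} if there are $k$ walks with total load at most $x$, one starting at each $s_i$, such that each of them contains a path $\alpha_a$ with $a\in J$.

\medskip\noindent\textit{Claim.} At most $k(2k-1)$ blocks are not good for $x$.

\smallskip\noindent\textit{Proof of the claim.}
Add to $G_x$ a vertex $\sigma$ with edges to all sources. Out-neighbourhoods are taken in this digraph.

Let $J$ be a block that is not good, and let $\Omega_J$ be the vertex set of the paths $\alpha_a$ with $a\in J$. Form a network with vertex capacities $x$ by deleting $\Omega_J$ and adding, for each $a\in J$, a new sink of capacity one. Its only in-neighbour is the vertex preceding $\alpha_a$ on $E_a$. An integral flow of value $k$ from $\sigma$ to the new sinks would show that $J$ is good, as we could append the paths $\alpha_a$ to it. So some set $\Gamma_J$ of total capacity less than $k$ separates $\sigma$ from the new sinks. Let $Q_J$ be the set of vertices reachable from $\sigma$ in the network after deleting $\Gamma_J$. Then $N^+(Q_J)\subseteq\Gamma_J\cup\Omega_J$. We show two further properties.
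\begin{enumerate}
\item[(i)] If $d\notin J$ and $E_d$ avoids $\Gamma_J$, then $E_d$ avoids $Q_J$.
\item[(ii)] If $\sigma\in Q\subseteq Q_J$, then $x(N^+(Q))\ge k$.
\end{enumerate}

For (i), note that $|\Gamma_J|<k$. So there is $a\in J$ such that $\Gamma_J$ avoids $E_a$ and the new sink of $a$, and there is $b\notin J$ such that $\Gamma_J$ avoids $F_b$. From any vertex of $E_d$ we can walk along $E_d$ to $F_b$, along $F_b$ to $E_a$, and along $E_a$ to the new sink. This walk avoids $\Gamma_J\cup\Omega_J$, which proves (i).

For (ii), suppose that $x(N^+(Q))<k$. Since $x$ is an inward allocation, $Q$ then contains $K_X(N^+(Q))$, and hence at least $N-k+1$ of the cycles $E_d$. By (i), $Q_J$ meets at most $2k-1$ of them. This contradicts $N=4k^3$.

Say that $J$ \emph{disturbs} another block $J'$ if $\Gamma_J$ meets a cycle $E_d$ with $d\in J'$. A block disturbs at most $k-1$ others. So the blocks that are not good can be coloured with $2k-1$ colours such that none disturbs a block of the same colour. If the claim fails, some colour class contains $k+1$ blocks $J_0,\dots,J_k$.

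Write $Q_i$ and $\Omega_i$ for the sets of $J_i$, and let $\Omega:=\Omega_0\cup\dots\cup\Omega_k$. The function $\varphi(Q):=x(N^+(Q)\setminus\Omega)$ is submodular, and $\varphi(Q_i)\le k-1$. By (i), the set $Q_i\cup N^+(Q_i)$ avoids $\Omega_j$ for all $j\ne i$.

Let $Q^i:=Q_0\cup\dots\cup Q_i$. For $i\ge1$, the set $N^+(Q^{i-1}\cap Q_i)$ lies in both $Q^{i-1}\cup N^+(Q^{i-1})$ and $Q_i\cup N^+(Q_i)$. It therefore avoids $\Omega$, and (ii) gives $\varphi(Q^{i-1}\cap Q_i)\ge k$. By submodularity,
\[
\varphi(Q^i)\le\varphi(Q^{i-1})+(k-1)-k .
\]
Thus $\varphi(Q^k)<0$, which is impossible. \hfill$\dashv$

\medskip
By symmetry, for all but $k(2k-1)$ blocks $J$ there are $k$ walks with total load at most $y$, one ending at each $t_i$, such that each contains a path $\beta_b$ with $b\in J$. As there are $4k^2$ blocks, some block admits both families of walks. For this block, the walk from $s_i$ meets the walk to $t_i$. Following the first to a common vertex and the second from there gives the required routing.
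\end{proof}

Lemma~\ref{lem:crossbar} is an existence statement, and its hypothesis involves only small cuts. This allows us to find the routing without knowing the wall or the allocations.

\begin{lemma}\label{lem:finish}
For fixed $k$ and $m$ there is a polynomial-time algorithm that returns a relaxed routing whenever the following holds: there are an $\ell$-linked set $X$ in $D$ of size at most $2\ell+2$, and an inward allocation $x$ and an outward allocation $y$ for $X$, such that $x+y\le c+1$ on $V(D)$ and $x+y\le1$ on $R$.
\end{lemma}

\begin{proof}
Try every non-empty set $X\subseteq V(D)$ of size at most $2\ell+2$. Apply Lemma~\ref{lem:sparsify} to $G$ with $S:=X\cup R$ and $p:=\ell+m$, and let $G'$ be the result. Neither $G'$ nor its subgraph $D':=G'-R$ has a $\lambda(2\ell+2+m,p+1)$-linked set. So we can apply Corollary~\ref{cor:exact} to $G'$ with the capacities outside $R$ raised by one. This finds a relaxed routing if $G'$ has one.

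Now let $X,x,y$ be as in the statement. For $|Y|\le\ell$, two vertices of $X$ lie in the same strong component of $D'-Y$ if, and only if, they do so in $D-Y$. This is the second property of Lemma~\ref{lem:sparsify} for the set $Y\cup R$. Hence $X$ is $\ell$-linked in $D'$, and the set $K_X(Y)\cap X$ is the same in $D$ and in $D'$.

Let $A\subseteq V(G'_x)$ with $x(A)<k$. Some source reaches a vertex of $K_X(A)\cap X$ in $G_x-A$. The same property, applied to $A\cup(R\setminus V(G_x))$, shows that it does so in $G'_x-A$. Thus $x$ remains an inward allocation in $G'$, and likewise $y$ remains an outward allocation. By Lemma~\ref{lem:crossbar}, $G'$ has a relaxed routing.
\end{proof}

\section{Constructing a Routing by Induction on the Number of Pairs}\label{sec:main}

We now prove the main result, which we restate.

\begin{restated}
For all fixed $k$ and $m$ there is a polynomial-time algorithm which, given an instance with $k$ pairs and at most $m$ rigid vertices, either returns a relaxed routing or correctly reports that there is no exact routing.
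\end{restated}

We use induction on $k$, for all $m$ at once. The case $k=0$ is trivial. Let $k\ge1$, let $\ell$ be as in Section~\ref{sec:wall}, and put
\[
q:=2\bigl(k+m+(k+1)(3\ell+3)\bigr),\qquad
\lambda:=\lambda(q,k),\qquad
w:=3\ell+3\lambda+6 .
\]
Let $M$ be defined from $w$ as in Section~\ref{sec:tables}.

\paragraph{The Algorithm.}
An \emph{itinerary} in a $w$-region $C$ is a list of at most $k-1$ non-empty sequences of pairs of vertices of $C$, with at most $M$ pairs in total. It defines an instance as follows. Start with $D[C]$ and its capacities. For each sequence $(a_1,b_1),\dots,(a_r,b_r)$ add
\begin{itemize}
\item a rigid source with an edge to $a_1$,
\item a rigid sink with an edge from $b_r$, which is paired with this source, and
\item for each $j<r$, a rigid vertex $o_j$ with edges $(b_j,o_j)$ and $(o_j,a_{j+1})$.
\end{itemize}
This instance has fewer than $k$ pairs and at most $M+k$ rigid vertices. The algorithm has three steps.

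\begin{description}
\item[Step 1.] Run the algorithm of Lemma~\ref{lem:finish}. If it returns a routing, stop.
\item[Step 2.] For every $w$-region $C$ and every itinerary in $C$, solve the associated instance recursively. If a relaxed routing is returned, make its pattern in $C$, together with its passes, a seed of $C$.
\item[Step 3.] Run the table algorithm with these seeds. If it returns no routing, report that there is no exact routing.
\end{description}

A seed has at most $M$ pairs, because each of its passes follows a source or a vertex $o_j$, and these are used at most once. There are polynomially many regions and itineraries, so by induction the running time is polynomial. Every routing returned is relaxed.

It remains to show that Step 3 returns a routing if an exact routing exists and Step 1 returns none. We assume both for the rest of the section. Starting from an exact routing, we modify it region by region until the tables contain its patterns. These modifications are only part of the analysis.

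\paragraph{Reroutings.}
Let $\PP$ be a relaxed routing and $U\subseteq V(D)$. Removing the passes through $U$ cuts the walks of $\PP$ into \emph{outer pieces}. We record each outer piece together with the edges that join it to the neighbouring passes.

A \emph{$U$-rerouting} of $\PP$ is a relaxed routing $\PP'$ whose outer pieces form a sub-multiset of those of $\PP$, and in which every walk of $\PP$ that avoids $U$ is unchanged. An outer piece may move from one walk to another. The following properties are immediate.
\begin{enumerate}
\item[(R1)] No load outside $U$ increases. If $U'$ is disjoint from $U$, then the passes of $\PP'$ through $U'$ form a sub-multiset of those of $\PP$. In particular, if the pattern of $\PP$ in $U'$ is in a table, then so is that of $\PP'$.
\item[(R2)] Every end of a pass of $\PP'$ through $U$ is an end of a pass of $\PP$ through $U$.
\item[(R3)] If $U\subseteq U'\subseteq V(D)$, then $\PP'$ is a $U'$-rerouting of $\PP$. A $U$-rerouting of $\PP'$ is a $U$-rerouting of $\PP$.
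\end{enumerate}

\begin{lemma}\label{lem:recurse}
Let $C$ be a $w$-region. Let $\PP$ be a relaxed routing that is exact on $C$, and suppose that one of its walks avoids $C$. Then $\PP$ has a $C$-rerouting whose pattern in $C$ is in $T(C)$.
\end{lemma}

\begin{proof}
For each walk that meets $C$, list the ends of its passes through $C$ in order. By Lemma~\ref{lem:merge} this is an itinerary. The passes themselves give an exact routing of the associated instance, so Step 2 obtained a relaxed routing of it.

The rigid vertices of this instance correspond to the outer pieces of the walks that meet $C$. Replace each rigid vertex in the returned routing by its outer piece, and keep the walks that avoid $C$. Each outer piece is used at most once, and each walk again leads from some $s_i$ to $t_i$. So we obtain a $C$-rerouting, and its pattern in $C$ is a seed.
\end{proof}

\paragraph{Protecting Small Cuts.}
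The rerouting of Lemma~\ref{lem:recurse} may overload any vertex of the region. By decomposing the region once more, we can keep its small cuts exact.

\begin{lemma}\label{lem:protect}
Let $L$ be a $(3\ell+3)$-region. Let $\PP$ be a relaxed routing that is exact on $L$, and suppose that one of its walks avoids $L$. Let $S_L$ be the set of ends of the passes of $\PP$ through $L$, and let $Z_L:=Z_{D[L]}(S_L,k)$. Then $\PP$ has an $L$-rerouting that is exact on $Z_L$ and whose pattern in $L$ is in $T(L)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:merge} we have $|S_L|\le q$. Every $(3\lambda+3)$-region of the digraph $D[L]$ is a $w$-region of $D$. Keeping $Z_L$ fixed, we prove the following statement by induction on $|C|$. The lemma is the case $C=L$.
\begin{quote}
Let $C$ be a $(2\lambda+2)$-region of $D[L]$. Every relaxed routing that is exact on $C$, and in which some walk avoids $L$, has a $C$-rerouting that is exact on $C\cap Z_L$ and whose pattern in $C$ is in $T(C)$.
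\end{quote}

Let $X$ be a guard of $C$ in $D[L]$ of size at most $2\lambda+2$. If $X$ is $\lambda$-linked in $D[L]$, then Lemma~\ref{lem:absorb} gives a set $Y_0$ of size at most $\lambda$ with $K_X(Y_0)\cap Z_L=\emptyset$. So in either case Lemma~\ref{lem:split} applies in $D[L]$, with $\lambda$ in place of $\ell$ and with $Z=Z_L$. Let $Y$ be the set it provides.

We reroute in the strong components of $D[C]-Y$ one after the other. In a component of the first kind we use the induction hypothesis. In a component of the second kind we use Lemma~\ref{lem:recurse}; such a component contains no vertex of $Z_L$. Both are applicable, since the walk that avoids $L$ never changes, and since by (R1) the routing is still exact on each component when its turn comes.

By (R1) and (R3), the result is a $C$-rerouting that is exact on $Y$ and on $C\cap Z_L$. Its pattern in every part of $(C,Y)$ is in the table of that part. Lemma~\ref{lem:merge} completes the induction step.
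\end{proof}

The next definition records the outcome of several applications of Lemma~\ref{lem:protect}.

\begin{definition}
Let $\LL$ be a family of pairwise disjoint subsets of $V(D)$, where each $L\in\LL$ comes with a set $S_L\subseteq L$. Put $Z_L:=Z_{D[L]}(S_L,k)$ and
\[
O:=\bigcup_{L\in\LL}(L\setminus Z_L).
\]
A relaxed routing is \emph{$\LL$-tame} if it is exact on $V(G)\setminus O$ and, for each $L\in\LL$, all its passes through $L$ have both ends in $S_L$.
\end{definition}

We come to the key step. Although a tame routing overloads vertices, one of its walks still misses each highly connected part of what has not yet been rerouted.

\begin{lemma}\label{lem:absent}
Let $\PP$ be $\LL$-tame, and let $C\subseteq V(D)$ be disjoint from all members of $\LL$. Let $X$ be an $\ell$-linked set in $D$ of size at most $2\ell+2$. Then there are a walk $P_i$ of $\PP$ and a set $Y_0$ of at most $2k-1$ vertices such that $P_i$ avoids $C\cap K_X(Y_0)$.
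\end{lemma}

\begin{proof}
Suppose not. Call a walk \emph{central} if it meets $C\cap K_X(A)$ for every set $A$ of fewer than $k$ vertices. Then every $P_i$ is central. Let its \emph{head} $P_i'$ be its shortest central initial subwalk, and let $v_i$ be the last vertex of $P_i'$. Note that $v_i\in C$. The \emph{tail} $P_i''$ is the rest of $P_i$, starting after this occurrence of $v_i$.

The tail is central as well. Indeed, the head without its last vertex avoids $C\cap K_X(A_1)$ for some $A_1$ with $|A_1|<k$. If the tail avoided $C\cap K_X(A_2)$ for some $A_2$ with $|A_2|<k$, then all of $P_i$ would avoid $C\cap K_X(A_1\cup A_2\cup\{v_i\})$, contrary to our assumption.

Let $h(v)$ and $h'(v)$ be the total numbers of occurrences of $v$ in the heads and in the tails, respectively. Define
\[
(x(v),y(v)):=
\begin{cases}
(h(v),\,h'(v)) & \text{if } v\in R,\\
(1,\,1) & \text{if } v\in O,\\
(\max\{1,h(v)\},\,\max\{1,h'(v)\}) & \text{otherwise.}
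\end{cases}
\]
Outside $O$ we have $h+h'\le c$. Since $c\ge1$, it follows that $x+y\le c+1$ on $V(D)$. Moreover, $x+y\le1$ on $R$ and $x(s_i)=y(t_i)=1$.

We claim that $x$ is an inward allocation for $X$. Let $A\subseteq V(G_x)$ with $x(A)<k$, so that $|A|<k$. As $x\ge h$ outside $O$, some head $P_i'$ meets $A$ only in vertices of $O$.

This head starts in $R$ and ends in $C$. So each of its maximal subwalks in a set $L\in\LL$ is a whole pass of $\PP$ through $L$. Such a pass has its ends in $S_L$ and meets $A$ only outside $Z_L$. By Observation~\ref{obs:detour}, we can replace it by a path in $D[L]-A$ with the same ends. Doing so for all these passes gives a walk in $G_x-A$ that starts at $s_i$ and contains all vertices of $P_i'$ in $C$. As $P_i'$ is central, this walk meets $K_X(A)$. This proves the claim.

The same argument for the tails shows that $y$ is an outward allocation. By Lemma~\ref{lem:finish}, Step 1 returns a routing, a contradiction.
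\end{proof}

\paragraph{Completing the Proof.}
We now run the decomposition procedure on $D$. Each separator is chosen according to the routing at the moment when it is needed.

\begin{lemma}\label{lem:outer}
Let $\PP$ be $\LL$-tame, and let $C$ be a $(2\ell+2)$-region that is disjoint from all members of $\LL$. Then there are a $C$-rerouting $\PP'$ of $\PP$ and a family $\LL'\supseteq\LL$, whose new members are subsets of $C$, such that $\PP'$ is $\LL'$-tame and its pattern in $C$ is in $T(C)$.
\end{lemma}

\begin{proof}
We use induction on $|C|$. Note that $\PP$ is exact on $C$. Let $X$ be a guard of $C$ of size at most $2\ell+2$. If $X$ is $\ell$-linked, take $P_i$ and $Y_0$ from Lemma~\ref{lem:absent}. Then $|Y_0|\le\ell$. If $X$ is not $\ell$-linked, let $P_i$ be any walk of $\PP$. In both cases Lemma~\ref{lem:split} applies with $Z:=V(P_i)\cap C$. Let $Y$ be the set it provides.

We first treat the strong components $L$ of $D[C]-Y$ that are of the second kind, one after the other. The walk $P_i$ avoids all of them, so it does not change during this stage. By (R1), the routing is still exact on $L$ when its turn comes. We apply Lemma~\ref{lem:protect} to $L$ and add $L$, with the set $S_L$ of that lemma, to the family. By (R1) and (R2), the new routing is tame for the enlarged family.

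The remaining components are $(2\ell+2)$-regions that are smaller than $C$. We apply the induction hypothesis to them one after the other. Each is disjoint from all members of the current family when its turn comes.

By (R3), the final routing is a $C$-rerouting of $\PP$. By (R1) it is exact on $Y$, and its pattern in every part of $(C,Y)$ is in the table of that part. Lemma~\ref{lem:merge} shows that its pattern in $C$ is in $T(C)$.
\end{proof}

An exact routing is tame for the empty family. Starting from it, apply Lemma~\ref{lem:outer} to the strong components of $D$ one after the other. By (R1), we end with a relaxed routing whose pattern in every strong component $C$ of $D$ is in $T(C)$. By Lemma~\ref{lem:merge}, Step 3 returns a routing. This proves Theorem~\ref{thm:tech}, and with it Theorem~\ref{thm:main}.

\end{document}
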